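# Locally optimal confidence intervals for log-concave densities under local differential privacy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Under local differential privacy, the difficulty of estimating a parameter at a given distribution is measured by a local modulus of continuity in total variation. It is generally not known whether one procedure can attain this benchmark at all distributions of a nonparametric model. We settle this question for the value of a log-concave density on $\mathbb R^d$ at an interior point. We construct a confidence interval that uses one private bit per individual and has guaranteed coverage in finite samples. In large samples, its length is optimal up to a constant at every density. We also determine, for every $r$, the factor that is lost with only $r$ rounds of interaction. Without interaction and at a fixed privacy level, this factor is of order $1$ for $d=1$, $(\log n)^{1/2}$ for $d=2$, and $n^{(d-2)/(2d+4)}$ for $d\ge3$. The number of rounds needed to remove it is $\log^*n$ in the plane and an explicit multiple of $\log\log n$ in higher dimensions, up to additive constants.

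## 1 Introduction

Let $X_1,\dots,X_n$ be independent observations with density $f$, and suppose we know only that $f$ belongs to the class $\mathcal F$ of upper semicontinuous log-concave densities on $\mathbb R^d$. The parameter of interest is the value of $f$ at a given point, which we take to be the origin.

Under local differential privacy, individual $i$ keeps $X_i$ and releases a randomized message $Z_i$ in a standard Borel space. An *$r$-round protocol* divides the individuals into $r$ fixed groups, which respond one after another. The message $Z_i$ is drawn from a kernel $Q_i(\cdot\mid X_i)$ that may depend on public random numbers and on the messages of earlier groups, and that satisfies
$$
Q_i(\cdot\mid x)\le e^{\varepsilon}Q_i(\cdot\mid \tilde x),\qquad x,\tilde x\in\mathbb R^d. \tag{1}
$$
The case $r=1$ is the non-interactive model, and $r=n$ is the sequentially interactive model of Duchi et al. (2018). Throughout, $\varepsilon\in(0,1]$, $\alpha\in(0,1/8]$ and $\delta=(n\varepsilon^2)^{-1/2}$.

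An interval $I$ computed from the messages and the public random numbers is *honest* if
$$
\mathrm{pr}_f\{f(0)\in I\}\ge1-\alpha\quad\text{for all } f\in\mathcal F. \tag{2}
$$
We measure its size by $\operatorname{len}(I,f)$, the $(1-\alpha)$-quantile of its length under $f$. Expected length is not informative here, because (1) and (2) force $I$ to contain each positive number with probability at least $(1-\alpha)e^{-n\varepsilon}$.

Duchi and Ruan (2024) showed that the local minimax risk of a private estimation problem is governed by a modulus of continuity, which in our case is
$$
\omega(f,\delta)=\sup\{|g(0)-f(0)|:\ g\in\mathcal F,\ \mathrm{TV}(f,g)\le\delta\}. \tag{3}
$$
They regard attainability by a single procedure as an essential requirement on such a benchmark. They establish it asymptotically for regular problems and leave the general question open. Without privacy, the analogous benchmark is attainable in univariate convex regression (Cai et al., 2013; Cai and Low, 2015). Privacy adds the difficulty that the statistician must decide what to ask before knowing which features of $f$ matter.

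We show that (3) is attainable in every dimension, and we determine how much interaction this takes. Put $H(x)=1$ for $0<x\le1$, and for $x>1$ let
$$
H(x)=\begin{cases}1,&d=1,\\ (1+\log x)^{1/2},&d=2,\\ x^{(d-2)/(d+2)},&d\ge3.\end{cases}
$$
Write $H_r$ for the $r$-fold iterate of $H$. Let $\mathbb B$ be the closed unit ball, and let $\mathcal F_M$ consist of all $f\in\mathcal F$ with $1/M\le f\le M$ on $\mathbb B/M$. For every sufficiently large $M$ and all small $\delta$, we prove that
$$
\inf_{I}\ \sup_{f\in\mathcal F_M}\frac{\operatorname{len}(I,f)}{\omega(f,\delta)}\asymp H_r(1/\delta), \tag{4}
$$
uniformly in $r$. The infimum runs over all $r$-round protocols and honest intervals. The lower bound also holds for point estimators.

The closest results concern either worst-case risk or smoothness classes. Rohde and Steinberger (2020) proved that interaction does not improve minimax rates for linear functionals on convex models. By (4), it can improve the instance-wise accuracy for a linear functional by a power of $n$. For private density estimation at a point with unknown smoothness, Kroll (2021) gave adaptive estimators and Cai et al. (2025) determined the logarithmic cost of adaptation. Khan and Randrianarisoa (2026) study non-interactive adaptive $L^2$ confidence sets. Benefits of interaction are known for quadratic functionals (Butucea et al., 2023), convex optimization (Dagan and Feldman, 2020) and pointer chasing (Joseph et al., 2020). None of these works treats the benchmark (3).

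The dependence on $d$ arises because the region in which $\log f$ is nearly affine can be very elongated, with unknown orientation. Orientation already affects the non-private multivariate bands of Datta et al. (2024), which use axis-parallel bandwidths. Our procedure follows this region through decreasing noise levels, and each new round adjusts the questions to the shape found so far. The lower bound uses nested thin slabs, arranged so that one round can uncover only one of them.

## 2 Construction of the confidence intervals

Coverage is obtained by bounding the probabilities of several sets simultaneously and converting these bounds into a pointwise statement through the shape constraint. This technique is used by Hengartner and Stark (1995) and Walther et al. (2022) for univariate densities, and by Dimitriadis et al. (2023) for isotonic binary regression. Here $2^d+1$ sets suffice for each statement.

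Let $B_0=[1/4,1/2]^d$, and let $B_1,\dots,B_{2^d}$ be the images of $[1,2]^d$ under coordinate sign changes. For an invertible matrix $A$, write $|A|=|\det A|$, and consider Borel sets with
$$
K_m\subset AB_m,\qquad \operatorname{vol}(K_m)\ge8^{-d}|A|,\qquad m=0,\dots,2^d. \tag{5}
$$
Put $\kappa=3\cdot8^de^{\sqrt d}$. Given numbers $\hat p_m$ and a tolerance $\eta>0$, we say that the ellipsoid $A\mathbb B$ *passes* if there are $a\ge100\kappa\eta/|A|$ and $b\in\mathbb B/2$ such that
$$
\Bigl|\hat p_m-a\int_{K_m}\exp\langle b,A^{-1}x\rangle\,dx\Bigr|\le2\eta\quad\text{for all } m. \tag{6}
$$
The $\hat p_m$ are *accurate* for a density $g$ if $|\hat p_m-\int_{K_m}g|\le\eta$ for all $m$.

**Lemma 1.** *Suppose that $A\mathbb B$ passes with $(a,b)$ and that the $\hat p_m$ are accurate for $g\in\mathcal F$. With $s=\kappa\eta/(a|A|)\le1/100$,*
$$
-2s\le\log g(Ay)-\log a-\langle b,y\rangle\le10s,\qquad y\in[-1,1]^d.
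$$
*In particular, $|g(0)-a|\le11\kappa\eta/|A|$.*

To estimate probabilities of sets that are chosen after the messages have been sent, we use polar cells. Let $\gamma=1/(160\sqrt d)$. For an integer $l\ge0$, divide the unit sphere into the Voronoi regions of a maximal $\gamma2^{-l}$-separated set, and divide the radial axis at the integer powers of $1+\gamma$. Together with $\{0\}$, the resulting cells form a partition $\mathcal P_l$ of $\mathbb R^d$.

All ellipsoids below are centred at the origin. Write an ellipsoid as $A\mathbb B$, where $A$ has orthogonal columns of lengths $a_1\ge\dots\ge a_d$, and call $l=\lceil\log_2(a_1/a_d)\rceil$ its *resolution*. We take $K_m$ to be the union of the cells of $\mathcal P_l$ contained in $AB_m$. Lemma A2 shows that (5) holds.

An individual assigned to $\mathcal P_l$ receives public independent uniform signs $s_i(\Delta)$, $\Delta\in\mathcal P_l$. The message $Z_i$ is the sign of the cell containing $X_i$, reversed with probability $1/(1+e^\varepsilon)$. This is randomized response (Warner, 1965) applied to a random hash, as in Bassily and Smith (2015), and it satisfies (1). For a union $K$ of cells, a batch of such individuals gives the unbiased estimator
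$$
\hat p(K)=\coth(\varepsilon/2)\operatorname{ave}_i\Bigl\{Z_i\sum_{\Delta\subset K}s_i(\Delta)\Bigr\}. \tag{7}
$$

For $L\ge1$, fix a finite family $\mathcal N_L$ of ellipsoids such that every ellipsoid $E^*$ with $\mathbb B/L\subset E^*\subset L\mathbb B$ satisfies $E^*/2\subset E\subset E^*$ for some $E\in\mathcal N_L$. Such a family exists by compactness.

The procedure has constants $\bar\eta\in(0,1]$ and $L_k,D_k\ge1$. Set $\eta_j=2^j\delta$ and $J_0=\lfloor\log_2(\bar\eta/\delta)\rfloor$. For $k=1,\dots,r$, let
$$
J_k=\min\bigl(J_{k-1},\ \lceil\log_2\{D_k2^{r-k}H(2^{J_{k-1}})\}\rceil\bigr), \tag{8}
$$
$$
l_k=\lceil(J_{k-1}-J_k)/2+\log_2L_k\rceil,\qquad \Gamma_k=\sum_{l=0}^{l_k}2^{l(d-2)}.
$$
Start with $E_{J_0}=\mathbb B$. Round $k$ is skipped if $J_k=J_{k-1}$, and otherwise proceeds as follows.

1. Announce linear coordinates in which $E_{J_{k-1}}$ is the unit ball. In this round, cells, principal axes and resolutions refer to these coordinates. The test (6) is always evaluated after mapping $A$ and the $K_m$ back to the original coordinates.

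2. For $J_k\le j<J_{k-1}$ and $0\le l\le l_k$, collect a batch of $\lfloor n_{jl}\rfloor$ new messages based on $\mathcal P_l$, where
$$
n_{jl}=n\,2^{-(r-k+1)}\,2^{-(j-J_k+1)}\,2^{l(d-2)}/\Gamma_k.
$$

3. For $j=J_{k-1}-1,\dots,J_k$ in turn, take as candidates the images of the members of $\mathcal N_{L_k}$ under a linear map sending $\mathbb B$ to $E_{j+1}$. Test each candidate of resolution $l\le l_k$ with tolerance $\eta_j$, using (7) and batch $(j,l)$. Let $E_j$ be a passing candidate of largest volume.

The batches contain at most $n$ individuals in total. If all rounds are skipped, or if at some step no candidate passes, set $I^\alpha=[0,\infty)$. Otherwise write $E_{J_r}=A\mathbb B$, let $a$ be the smallest value with which it passes, and set
$$
I^\alpha=\bigl[a-11\kappa\eta_{J_r}/|A|,\ a+11\kappa\eta_{J_r}/|A|\bigr].
$$

**Theorem 1.** *There is a number $D(d,\alpha,L)$ such that, with $D_k=D(d,\alpha,L_k)$, the interval $I^\alpha$ satisfies (2) for all $n$, $\varepsilon$, $r$ and $\bar\eta$.*

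We use these values of $D_k$ from now on.

## 3 Relation to Duchi and Ruan (2024)

To compare $I^\alpha$ with the benchmark (3), we first express the modulus geometrically. In what follows, $c$ and $C$ are positive constants depending at most on $d$ and $\alpha$. A subscript $M$ indicates additional dependence on $M$.

For $f=e^{-\varphi}\in\mathcal F_M$ and $t>0$, let
$$
S(t)=\Bigl\{x:\ \frac{\varphi(x)+\varphi(-x)}2\le\varphi(0)+t,\ \ \max\{\varphi(x),\varphi(-x)\}\le\varphi(0)+1\Bigr\}.
$$
This is a functional version of the regions of Macbeath (1952). Put $v(t)=\operatorname{vol}S(t)$, and define $\tau(\eta)$ by
$$
f(0)\,\tau(\eta)\,v\{\tau(\eta)\}=\eta. \tag{9}
$$

**Theorem 2.** *For every $M$ there is $\bar\eta_M>0$ such that the following holds for all $f\in\mathcal F_M$.*

*(i) For $0<\eta\le\bar\eta_M$,*
$$
c\,f(0)\tau(\eta)\le\omega(f,\eta)\le C\,f(0)\tau(\eta).
$$

*(ii) For $\delta\le\bar\eta_M$, every honest interval based on any number of rounds satisfies $\operatorname{len}(I,f)\ge c\,\omega(f,\delta)$.*

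Part (ii) is the interval version of the two-point bound of Duchi and Ruan (2024). It applies even to protocols designed for the particular density $f$.

Part (i) makes the benchmark explicit. If $\log f$ is affine near the origin, then $\omega(f,\delta)\asymp(n\varepsilon^2)^{-1/2}$. If it has a continuous negative definite Hessian there, then $v(t)\asymp t^{d/2}$ and $\omega(f,\delta)\asymp(n\varepsilon^2)^{-1/(d+2)}$. For $f(x)\propto e^{-|x|}$, the rate is $(n\varepsilon^2)^{-1/(2d+2)}$.

## 4 Theoretical properties of the confidence intervals

Let $\theta=\max\{1/2,(d-2)/(d+2)\}$, and let $r_\delta$ be the smallest positive integer with $\theta^{r_\delta}\log(1/\delta)\le1$. When more than $r_\delta$ rounds are available, we use only $r_\delta$ of them.

**Theorem 3.** *(i) For every $M$, the constants of the procedure can be chosen so that, for all $\delta\le c_M$ and $r\ge1$,*
$$
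\operatorname{len}(I^\alpha,f)\le C_M\,H_r(1/\delta)\,\omega(f,\delta),\qquad f\in\mathcal F_M.
$$

*(ii) There is an honest procedure with $r_\delta$ rounds, not depending on $M$, such that for every $M$,*
$$
\limsup_{\delta\to0}\ \sup_{f\in\mathcal F_M}\frac{\operatorname{len}(I^\alpha,f)}{\omega(f,\delta)}\le C.
$$

*(iii) There is $M_0$, depending only on $d$, with the following property. For all $\delta\le c$, all $r\ge1$ and every estimator $\hat f$ based on an $r$-round protocol, some $f\in\mathcal F_{M_0}$ satisfies*
$$
\mathrm{pr}_f\bigl\{|\hat f-f(0)|\ge c\,H_r(1/\delta)\,\omega(f,\delta)\bigr\}\ge1/3.
$$
*Likewise, every honest interval based on $r$ rounds has $\operatorname{len}(I,f)\ge cH_r(1/\delta)\omega(f,\delta)$ for some $f\in\mathcal F_{M_0}$.*

Every log-concave density whose support contains the origin in its interior belongs to some $\mathcal F_M$. Part (ii) and Theorem 2(ii) therefore show that one interval is asymptotically optimal at all such densities, up to a factor depending only on $d$ and $\alpha$.

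Parts (i) and (iii) give (4). For $d=1$, no interaction is needed. For $d\ge2$, the ratio in (4) stays bounded as $n\varepsilon^2\to\infty$ if and only if
$$
r\ge\begin{cases}\log^*(n\varepsilon^2)-O(1),&d=2,\\[4pt] \dfrac{\log\log(n\varepsilon^2)}{\log\{(d+2)/(d-2)\}}-O(1),&d\ge3.\end{cases}
$$
Here $\log^*x$ is the number of times the logarithm must be applied to $x$ to reach a value at most one.

The constants have not been optimized. The lower bounds concern protocols in which each individual responds once, as defined in Section 1.

## Appendix: Proofs and Technical Lemmas

*Proof of Lemma 1.* The function $U(y)=g(Ay)/(ae^{\langle b,y\rangle})$ is log-concave. Since $|\langle b,y\rangle|\le\sqrt d$ on each $B_m$, (5) and (6) show that a weighted average of $U$ over $A^{-1}K_m$ lies in $[1-s,1+s]$.

Thus each $B_m$ with $m\ge1$ contains a point where $U\ge1-s$. The convex hull of these points contains $[-1,1]^d$, because its support function is at least the $\ell_1$-norm. Hence the concave function $u=\log U+2s$ is nonnegative on this cube.

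There is also $y_0\in B_0$ with $u(y_0)\le3s$. For $y$ in the cube, the point $\tilde y=y_0-(y-y_0)/3$ lies in the cube, and $y_0=y/4+3\tilde y/4$. Therefore $u(y)\le4u(y_0)\le12s$. The last assertion follows from $e^{10s}-1\le11s$. ∎

**Lemma A1.** *Let $f\in\mathcal F_M$. The sets $S(t)$ are symmetric convex bodies, $\tau$ is well defined, and for $\lambda\ge1$,*
$$
S(t)\subset S(\lambda t)\subset\lambda S(t),\qquad \tau(\eta)\le\tau(\lambda\eta)\le\lambda\tau(\eta).
$$
*Moreover, $c_Mt\mathbb B\subset S(t)\subset C_M\mathbb B$ for $t\le1$, and $\eta/e\le\tau(\eta)\le C_M\eta^{1/(d+1)}$ for $\eta\le c_M$.*

*Proof.* Closedness, convexity and the first inclusions hold because $\varphi$ is convex and lower semicontinuous. In particular, $v$ is continuous and nondecreasing. The function $\varphi$ is bounded by $\log M$ in absolute value on $\mathbb B/M$, so it is $C_M$-Lipschitz on $\mathbb B/(2M)$. This gives $c_Mt\mathbb B\subset S(t)$.

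Since $f\ge f(0)/e$ on $S(t)$, we have $v(t)\le e/f(0)\le eM$. A convex set with this volume bound that contains $c_M\mathbb B$ lies in $C_M\mathbb B$. The claims about $\tau$ now follow from (9). ∎

**Lemma A2.** *For an ellipsoid of resolution $l$, the sets $K_m$ satisfy (5), and each consists of at most $C2^{l(d-2)}$ cells.*

*Proof.* Both claims are invariant under the change of coordinates in Step 1. A point $x\in AB_m$ satisfies $a_1/4\le|x|\le2\sqrt d\,a_1$. For $\tilde x$ in the same cell, write
$$
\tilde x-x=\Bigl(\frac{|\tilde x|}{|x|}-1\Bigr)x+|\tilde x|\Bigl(\frac{\tilde x}{|\tilde x|}-\frac x{|x|}\Bigr).
$$
The Voronoi regions have diameter at most $2\gamma2^{-l}$, so
$$
|A^{-1}(\tilde x-x)|\le2\sqrt d\,\gamma+8\sqrt d\,\gamma\,2^{-l}a_1/a_d\le1/16.
$$
Thus $A^{-1}K_m$ contains the cube of side $1/8$ concentric with $B_m$, which proves (5).

Each cell in $K_m$ has volume at least $ca_1^d2^{-l(d-1)}$, whereas $\operatorname{vol}(AB_m)\le a_1^{d-1}a_d\le2a_1^d2^{-l}$. This bounds the number of cells. ∎

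*Proof of Theorem 1.* Constants in this proof may depend on $L_k$. Consider a round that is not skipped, and put $R=2^{J_{k-1}}$. Then $2^{J_k}\ge D_k2^{r-k}H(R)$, and
$$
\Gamma_k\le CH(R)^2.
$$
This is immediate for $d\le2$. For $d\ge3$, it follows from $\Gamma_k\le C\{R/H(R)\}^{(d-2)/2}$. Consequently,
$$
\frac{n_{jl}\varepsilon^2\eta_j^2}{2^{l(d-2)}}\ge cD_k^2\,2^{r-k}\,2^{j-J_k}. \tag{A1}
$$
For large $D_k$, this implies $n_{jl}\ge1$ for every batch that is used. Here we use $\eta_j\le1$, and that only $l=0$ is used if $d=1$.

The candidates at level $j$ depend only on batches of higher levels, including their public signs. Condition on those batches. By Lemma A2, the terms averaged in (7), including the factor $\coth(\varepsilon/2)$, have sub-Gaussian norm at most $C2^{l(d-2)/2}/\varepsilon$. The general Hoeffding inequality (Vershynin, 2018, Section 2.6) and (A1) bound the probability that some estimate at level $j$ is inaccurate by
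$$
2(2^d+1)\,|\mathcal N_{L_k}|\exp(-cD_k^2\,2^{r-k}2^{j-J_k}).
$$
For sufficiently large $D_k$, this is at most $\alpha2^{-(r-k+1)}2^{-(j-J_k+1)}$. Summing over $j$ and $k$, all estimates used are accurate with probability at least $1-\alpha$. On this event, Lemma 1 gives $f(0)\in I^\alpha$. ∎

We use John's (1948) theorem that every symmetric convex body $S$ contains an ellipsoid $E$ with $S\subset\sqrt d\,E$. After rescaling, it provides an ellipsoid $E^*$ with
$$
S/(3d)\subset E^*\subset S/(3\sqrt d). \tag{A2}
$$

**Lemma A3.** *Let $f\in\mathcal F_M$, $\eta\le c_M$ and $S=S\{\tau(\eta)\}$. Suppose that (5) holds and that the $\hat p_m$ are accurate for $f$.*

*(i) If $S/(6d)\subset A\mathbb B\subset S/(3\sqrt d)$, then $A\mathbb B$ passes.*

*(ii) If $A\mathbb B$ passes and $\operatorname{vol}(A\mathbb B)\ge(6d)^{-d}\operatorname{vol}(S)$, then $\eta/|A|\le Cf(0)\tau(\eta)$ and $S/C\subset A\mathbb B\subset CS$.*

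*Proof.* Write $\tau=\tau(\eta)$. In both parts, (9) gives $\eta/|A|\le Cf(0)\tau$.

For part (i), let $\xi$ be a subgradient of $\varphi$ at the origin, and take $a=f(0)$ and $b=-A^\top\xi$. Since $\tau$ is small, $a\ge100\kappa\eta/|A|$. On $S$ we have
$$
|\langle\xi,x\rangle|\le1,\qquad 0\le\varphi(x)-\varphi(0)-\langle\xi,x\rangle\le2\tau.
$$
The first inequality gives $|b|\le1/2$. As $K_m\subset A[-3,3]^d\subset S$ and $\operatorname{vol}(K_m)\le|A|\le6^{-d}v(\tau)$,
$$
\int_{K_m}|f(x)-f(0)e^{-\langle\xi,x\rangle}|\,dx\le2e\,6^{-d}f(0)\tau v(\tau)\le\eta.
$$
Hence (6) holds.

For part (ii), Lemma 1 gives $A\mathbb B\subset S(12s)$ and $f(0)\le2a$. Thus $s\le C\tau$, and $A\mathbb B\subset CS$ by Lemma A1. For $x\in S$, the convex hull of $A\mathbb B$ and $x$ lies in $CS$ and has volume at least $c|A^{-1}x|\operatorname{vol}(A\mathbb B)$. The assumption on the volume gives $|A^{-1}x|\le C$. ∎

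The next lemma is a weighted version of the comparison between minimal caps and Macbeath regions; see Bárány and Larman (1988). We need the following facts from Lovász and Vempala (2007, Theorem 5.14 and Lemma 5.17). Let $p$ be a log-concave density with mean zero and covariance $\Sigma$, and put $\|x\|=|\Sigma^{-1/2}x|$. For some $c_0>0$ depending only on $d$,
$$
p(0)\ge c(\det\Sigma)^{-1/2},\qquad \sup_{\|x\|\le c_0}\Bigl|\log\frac{p(x)}{p(0)}\Bigr|\le\frac12,\qquad \int e^{c_0\|x\|}p(x)\,dx\le C. \tag{A3}
$$

**Lemma A4.** *For $f\in\mathcal F_M$ and $0<t\le c_M$, there is $b\in\mathbb R^d$ such that*
$$
\mu(b):=\int\{f(x)-f(0)e^{-t-\langle b,x\rangle}\}^+dx\le C_0f(0)\,t\,v(t),
$$
*where $C_0\ge1$ depends only on $d$.*

*Proof.* A subgradient $\xi$ of $\varphi$ at the origin satisfies $\mu(\xi)\le t$. Every half-space bounded by a hyperplane through the origin has probability at least $c_M$, so Fatou's lemma gives $\liminf_{|b|\to\infty}\mu(b)\ge c_M$. Hence, for small $t$, the continuous function $\mu$ has a minimizer $b$.

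Let $k(x)=\varphi(0)+t+\langle b,x\rangle-\varphi(x)$ and $D=\{k>0\}$. Since $k$ is concave and $k(0)=t$, the set $D$ is convex and $\{k=0\}$ is a null set. The integrand defining $\mu$ is Lipschitz in $b$ with constant $|x|f(x)$. Differentiation under the integral therefore gives $\int_Dxe^{-\langle b,x\rangle}dx=0$.

Thus (A3) applies to the density $p\propto1_De^{-\langle b,\cdot\rangle}$. The ellipsoid $\{\|x\|\le c_0\}$ lies in $D$, and $|\langle b,x\rangle|\le1/2$ on it. For $t\le1/2$ it therefore lies in $S(t)$, and so $1/p(0)\le Cv(t)$.

Concavity of $k$ between $x$ and $-c_0x/\|x\|$ gives $k(x)\le t(1+\|x\|/c_0)$. For $t\le c_0^2/2$, it follows that
$$
\mu(b)=\frac{f(0)e^{-t}}{p(0)}\int(e^k-1)p\le Cf(0)\,t\,v(t).\qquad ∎
$$

The following contraction bound is a standard variant of that of Duchi et al. (2018).

**Lemma A5.** *If $Q$ satisfies (1), there are functions $q_z$ with $|q_z|\le1$, depending only on $Q$, such that for all densities $f,g$,*
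$$
\mathrm{KL}(Qf\,\|\,Qg)\le9\varepsilon^2\int\Bigl\{\int q_z(f-g)\Bigr\}^2Q(dz\mid0).
$$
*For any protocol, the laws of the transcript under $f$ and $g$ are at total variation distance at most $4.5\,\mathrm{TV}(f,g)/\delta$.*

*Proof.* The density of $Q(\cdot\mid x)$ with respect to $Q(\cdot\mid0)$ lies in $[e^{-\varepsilon},e^\varepsilon]$, so it can be written as $1+(e-1)\varepsilon q_z(x)$. Bounding the divergence by the $\chi^2$-divergence gives the first claim, as $e(e-1)^2<9$. By the chain rule, the divergence between the transcripts is at most $36n\varepsilon^2\mathrm{TV}(f,g)^2$. Pinsker's inequality completes the proof. ∎

*Proof of Theorem 2.* By Lemma A1, we can choose $\bar\eta_M<1/2$ so small that, for $\eta\le\bar\eta_M$, we have $\tau(\eta)\le1$, Lemma A3 applies, and Lemma A4 applies to all $t\le\tau(\eta)$.

For the upper bound in part (i), take $A\mathbb B=E^*$ from (A2) with $S=S\{\tau(\eta)\}$. Let $K_m=AB_m$ and $\hat p_m=\int_{K_m}f$. The ellipsoid passes by Lemma A3. The $\hat p_m$ are accurate for every $g\in\mathcal F$ with $\mathrm{TV}(f,g)\le\eta$, so Lemma 1 yields
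$$
|g(0)-f(0)|\le22\kappa\eta/|A|\le Cf(0)\tau(\eta).
$$

For the lower bound, let $t=\tau(\eta)/C_0$ and take $b$ from Lemma A4, so that $\mu(b)\le\eta$. The density
$$
g(x)=\min\{f(x),f(0)e^{-t-\langle b,x\rangle}\}/\{1-\mu(b)\}
$$
belongs to $\mathcal F$, and $\mathrm{TV}(f,g)\le\eta$. If $t\ge8\eta$, then $g(0)\le f(0)e^{-3t/4}\le f(0)(1-t/2)$, as required.

If $t<8\eta$, condition $f$ instead on a closed half-space of probability $1-\eta$ that contains the origin in its interior. This gives $\omega(f,\eta)\ge f(0)\eta\ge f(0)t/8$.

For part (ii), let $g\in\mathcal F$ satisfy $\mathrm{TV}(f,g)\le\delta/9$. By Lemma A5, with $\mathrm{pr}_f$-probability at least $1/2-3\alpha>0$, the interval contains both $f(0)$ and $g(0)$ and has length at most $\operatorname{len}(I,f)$. Thus $\operatorname{len}(I,f)\ge\omega(f,\delta/9)$. This is at least $c\,\omega(f,\delta)$ by part (i) and Lemma A1. ∎

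Both directions of Theorem 3 use that $H$ is nondecreasing and satisfies
$$
H(\lambda x)\le\lambda^\theta H(x),\qquad\lambda\ge1,\ x>0. \tag{A4}
$$

*Proof of Theorem 3(i) and (ii).* By (A4), $H_{r_\delta}(1/\delta)\le e$, so it suffices to consider $r\le r_\delta$. Take $\bar\eta=\bar\eta_M$. We will choose $L_1$ depending on $d$ and $M$, and $L_2=\dots=L_r$ depending only on $d$. Since $2^r$ is bounded by a power of $\log(1/\delta)$ and $H(x)\le x^\theta$ for $x\ge1$, the first round is not skipped when $\delta\le c_M$.

Work on the event that all estimates used are accurate. Write $\tau_j=\tau(\eta_j)$ and $S_j=S(\tau_j)$. We show by downward induction that, for $J_r\le j<J_0$, the ellipsoid $E_j$ exists and
$$
\operatorname{vol}(E_j)\ge(6d)^{-d}\operatorname{vol}(S_j),\qquad S_j/C\subset E_j\subset CS_j, \tag{A5}
$$
with the constant of Lemma A3(ii). By Lemma A1, the inclusions hold for $j=J_0$ with $C_M$ in place of $C$. In the induction step, $C'$ denotes constants that do not depend on $L_k$, and that depend on $M$ only in round one.

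Let level $j$ belong to round $k$, and take $E^*$ from (A2) with $S=S_j$. Since $S_{j+1}/2\subset S_j\subset S_{j+1}$, we have $E_{j+1}/C'\subset E^*\subset C'E_{j+1}$. For $L_k\ge C'$, some candidate $E$ therefore satisfies
$$
S_j/(6d)\subset E\subset S_j/(3\sqrt d).
$$

We check that $E$ is tested. Put $J=J_{k-1}$, and let $a_1\ge\dots\ge a_d$ be the semi-axes of $E$ in the coordinates of round $k$. In these coordinates, $\mathbb B/C'\subset S_J\subset C'\mathbb B$. The inclusions $(\tau_j/\tau_J)S_J\subset S_j\subset S_J$ give
$$
a_1\le C',\qquad \tau_j/\tau_J\le C'a_d,\qquad v(\tau_j)/v(\tau_J)\le C'a_d.
$$
Multiplying the last two inequalities and using (9), we obtain $2^{j-J}\le C'a_d^2$. Hence $a_1/a_d\le C'2^{(J-J_k)/2}$, so $E$ has resolution at most $l_k$ if $L_k\ge C'$.

By Lemma A3(i), $E$ passes. Maximality of $E_j$ gives the volume bound in (A5), and Lemma A3(ii) gives the inclusions. This completes the induction.

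By Lemmas A1 and A3 and Theorem 2(i), the length of $I^\alpha$ is at most
$$
Cf(0)\tau(2^{J_r}\delta)\le C2^{J_r}\omega(f,\delta).
$$
From (8), $2^{J_k}\le2^{r-k+1}D_kH(2^{J_{k-1}})$, and $2^{J_0}\le1/\delta$. Iterating (A4) gives
$$
2^{J_r}\le H_r(1/\delta)\prod_{k=1}^r(2^{r-k+1}D_k)^{\theta^{r-k}}\le C\,D_1^{\theta^{r-1}}H_r(1/\delta).
$$
This proves part (i).

Only $D_1$ depends on $M$ in the last bound. For $r=r_\delta$, the bound is therefore at most a constant $C$ independent of $M$, once $\delta$ is below a threshold $\delta(M)>0$. For part (ii), run the procedure for the largest integer $M\le1/\delta$ with $\delta\le\delta(M)$, and report $[0,\infty)$ if there is none. This integer tends to infinity as $\delta\to0$, and the classes $\mathcal F_M$ increase with $M$. ∎

The lower bound averages Lemma A5 over random perturbations, as in the contraction method of Acharya et al. (2020). The average is controlled by the Fourier argument behind the smoothing property of the Radon transform (Natterer, 1986).

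*Proof of Theorem 3(iii).* It suffices to find $f^+,f^-\in\mathcal F_{M_0}$ whose transcript laws are at total variation distance at most $1/3$, and for which
$$
|f^+(0)-f^-(0)|\ge cH_r(1/\delta)\max\{\omega(f^+,\delta),\omega(f^-,\delta)\}. \tag{A6}
$$
The claim for estimators then follows from the two-point argument. The claim for intervals follows because the midpoint of an honest interval is within $\operatorname{len}(I,f)/2$ of $f(0)$ with probability at least $3/4$.

Write $x=(x_1,x')$ and $\Omega=[-1,1]\times\{|x'|\le1\}$. For a small constant $\nu\le1/256$, depending only on $d$, set
$$
R_0=\nu/\delta,\qquad R_j=\nu^22^{-(r-j)}H(R_{j-1}),\quad j=1,\dots,r.
$$
Iterating (A4) gives $R_r\ge cH_r(1/\delta)$, uniformly in $r$.

If $d=1$ or $R_r<1$, then $H_r(1/\delta)\le C$. In this case take the uniform densities on $\Omega$ and on $\Omega\cap\{x_1\le1-\delta/10\}$. Their distance is $\delta/20$, their values at the origin differ by at least $c\delta$, and both moduli are at most $C\delta$ by Theorem 2(i). Lemma A5 settles this case.

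We may thus assume that $d\ge2$ and $R_r\ge1$. Then all $R_j\ge1$, because $R_{j-1}<1$ would imply $R_j<1$.

*Step 1: profiles.* We use continuously differentiable, piecewise smooth functions $\psi$ and $\beta_\rho$, $0<\rho\le1/8$, supported in $[-4,4]$. On $[-2,2]$ they are determined by
$$
\psi=1,\qquad \beta_\rho(0)=\beta_\rho'(0)=0,\qquad \beta_\rho''(y)=\rho^{-1}1\{\rho<|y|<5\rho\}.
$$
Their moments of orders $0,\dots,d$ vanish, and their second derivatives are bounded by $C$ for $|y|>2$.

To obtain them, extend the prescribed functions linearly and multiply by a smooth cutoff that equals one on $[-2,2]$ and vanishes outside $[-3,3]$. Then subtract combinations of fixed smooth functions supported in $(3,4)$ that are dual to $1,y,\dots,y^d$. Since $|\beta_\rho'|\le4$ on $[-2,2]$, the coefficients are bounded uniformly in $\rho$. Each profile $\beta$ satisfies $\sup|\beta|+\int|\beta''|\le C$, so its Fourier transform obeys
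$$
|\hat\beta(s)|\le C\min(|s|^{d+1},s^{-2}). \tag{A7}
$$

*Step 2: random densities.* Let $m_j$ be the largest integer with $4^{m_j}\le\nu R_{j-1}/R_j$. Then $m_j\ge3+\log_4\{R_{j-1}/H(R_{j-1})\}$. Both for $d=2$ and for $d\ge3$, this gives
$$
\Gamma_j':=\sum_{l=3}^{m_j}2^{l(d-2)}\ge H(R_{j-1})^2/3. \tag{A8}
$$
Draw $\rho_1,\xi_1,\dots,\rho_r,\xi_r$ independently. Here $\rho_j=2^{-l}$ with probability $2^{l(d-2)}/\Gamma_j'$ for $3\le l\le m_j$, and $\xi_j$ is uniform on the ball of radius $1/4$ in $\mathbb R^{d-1}$. With $h_0=1$, define
$$
h_j=\rho_1\cdots\rho_j,\qquad t_j=R_j\delta/h_j,\qquad y_j(x)=x_1+\sum_{i=1}^jh_{i-1}\langle\xi_i,x'\rangle.
$$
Then $t_0=\nu$, and the choice of $m_j$ ensures that
$$
t_j/h_j\le\nu\,t_{j-1}/h_{j-1}. \tag{A9}
$$

Let $\sigma$ range over the $2(d-1)$ signed coordinate vectors of length $1/2$ in $\mathbb R^{d-1}$. For $j=1,\dots,r$, put
$$
G_j(x)=t_{j-1}\operatorname{ave}_\sigma\,\beta_{\rho_j}\Bigl\{\frac{y_j(x)+h_j\langle\sigma,x'\rangle}{h_{j-1}}\Bigr\},\qquad G_{r+1}(x)=\pm t_r\psi\{y_r(x)/h_r\}.
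$$
For $0\le j\le r$, the function $G_{j+1}$ is an average of ridge functions
$$
t_j\,\beta\{y_j(x)/h_j+\langle\zeta,x'\rangle\},\qquad|\zeta|\le1/2, \tag{A10}
$$
where $(\beta,\zeta)$ is independent of $(\rho_i,\xi_i)_{i\le j}$. Indeed, $(\beta,\zeta)=(\beta_{\rho_{j+1}},\xi_{j+1}+\rho_{j+1}\sigma)$ for $j<r$, and $(\beta,\zeta)=(\pm\psi,0)$ for $j=r$.

For $j\ge1$ and $|x'|\le1$, the ridge (A10) is supported in $|x_1|\le2/7+9/16<1$. Its integral over $\Omega$ therefore vanishes. By (A9), $\sum_j|G_j|\le1/2$ for small $\nu$. With $\Lambda=\int_\Omega(1-G_1)$, the functions
$$
f_k=\Lambda^{-1}(1-G_1-\dots-G_k)1_\Omega,\qquad k=1,\dots,r+1,
$$
are thus densities, bounded above and below on $\Omega$ by positive constants. Let $f^\pm$ be $f_{r+1}$ with the two choices of sign.

*Step 3: log-concavity and separation.* The Hessian of (A10) can fail to be positive semidefinite only where the argument of $\beta$ has absolute value between $2$ and $4$. For $j=0$, this does not occur on $\Omega$.

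For $j\ge1$, it requires $3/2<|y_j(x)|/h_j<9/2$. At such a point, all arguments of $\beta_{\rho_j}$ in $G_j$ have absolute value in $(\rho_j,5\rho_j)$. The second derivative of $G_j$ in direction $z=(z_1,z')$ is then
$$
\frac{t_{j-1}}{h_{j-1}h_j}\,V(z),\qquad V(z)=y_j(z)^2+\frac{h_j^2|z'|^2}{4(d-1)}.
$$
Since $\{y_j(z)+h_j\langle\zeta,z'\rangle\}^2\le2(d-1)V(z)$, the corresponding derivative of $G_{j+1}$ is at least $-Ct_jh_j^{-2}V(z)$. By (A9), the Hessian of $G_j+G_{j+1}$ is positive semidefinite at this point when $\nu$ is small.

The pairs $(j,j+1)$ arising in this way at a given point are disjoint, because all ridges of $G_j$ have nonnegative curvature there. Hence $\sum_jG_j$ has a Lipschitz gradient and an almost everywhere positive semidefinite Hessian on $\Omega$, so it is convex there. It follows that $f^\pm\in\mathcal F_{M_0}$ for some $M_0$ depending only on $d$.

If $x\in\Omega$ and $|y_j(x)|\le h_j/2$, then $G_j(x)=0$ and $|y_{j-1}(x)|\le h_{j-1}/2$. Therefore $f^\pm=(1\mp t_r)/\Lambda$ on the symmetric slab $\{x\in\Omega:|y_r(x)|\le h_r/2\}$. For both densities, $v(t)\ge ch_r$ for all $t$, and Theorem 2(i) gives $\omega(f^\pm,\delta)\le C\delta/h_r$. Since $|f^+(0)-f^-(0)|=2R_r\delta/(\Lambda h_r)$, inequality (A6) holds for every realization.

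*Step 4: an averaging bound.* Let $1\le j\le r$. Let $q$ be a random function with $|q|\le1$ such that $q$ and $(\rho_i,\xi_i)_{i<j}$ are jointly independent of $(\rho_i,\xi_i)_{i\ge j}$. We claim that
$$
\mathbb E\Bigl(\int_\Omega qG_{j+1}\Bigr)^2\le C\nu^4\,4^{-(r-j)}\delta^2, \tag{A11}
$$
with $C$ independent of $\nu$.

By Jensen's inequality, it suffices to treat one ridge (A10). Condition on $q$, on $(\beta,\zeta)$ and on $(\rho_i,\xi_i)_{i<j}$. Substitute $u=y_{j-1}(x)/h_{j-1}$ for $x_1$. On $\Omega$, the ridge vanishes unless $|u|\le1$. Its integral against $q$ therefore equals $R_j\delta\rho_j^{-1}T(\rho_j,\xi_j+\rho_j\zeta)$, where
$$
T(\rho,w)=\int g(u,x')\,\beta\Bigl(\frac{u+\langle w,x'\rangle}\rho\Bigr)\,du\,dx'.
$$
Here $|g|\le1_\Omega$, and $g$ does not depend on $(\rho_j,\xi_j)$.

Fourier inversion, the Cauchy–Schwarz inequality and (A7) give
$$
T(\rho,w)^2\le C\int\rho\,|\hat\beta(\rho s)|\,|\hat g(s,sw)|^2\,ds.
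$$
Integrating over $w\in\mathbb R^{d-1}$ and substituting $z=sw$, we obtain
$$
\rho^{-d}\int T(\rho,w)^2\,dw\le C\iint\min(|\rho s|^2,|\rho s|^{-1-d})\,|\hat g(s,z)|^2\,ds\,dz.
$$
The sum of the minimum over all $\rho=2^{-l}$ is bounded uniformly in $s$. By Plancherel's theorem, the sum of the left-hand side over these $\rho$ is at most $C$.

As $\xi_j$ has a bounded density and $\rho_j$ takes the value $\rho$ with probability $\rho^{2-d}/\Gamma_j'$, the expectation in (A11) is at most $CR_j^2\delta^2/\Gamma_j'$. The claim follows from (A8) and the definition of $R_j$.

*Step 5: comparison of transcripts.* For fixed $(\rho_i,\xi_i)_{i\le r}$, let $P^\pm$ be the transcript law under $f^\pm$. Let $P^0$ be the law obtained when the individuals of round $k$ are sampled from $f_k$, for $k=1,\dots,r$. This law does not depend on the sign.

Now draw the parameters at random, and then the transcript from $P^0$. The history before round $k$ depends on the parameters only through $(\rho_i,\xi_i)_{i<k}$. For an individual of round $k$, consider the function $q_z$ of Lemma A5, with $z$ drawn from $Q_i(\cdot\mid0)$. It satisfies the assumption of Step 4 for every $j\ge k$.

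Since $f_k-f^\pm=\Lambda^{-1}\sum_{j=k}^rG_{j+1}$ on $\Omega$, the chain rule, Minkowski's inequality and (A11) yield
$$
\mathbb E\,\mathrm{KL}(P^0\,\|\,P^\pm)\le Cn\varepsilon^2\Bigl(\sum_{j=1}^r\nu^22^{-(r-j)}\delta\Bigr)^2\le C\nu^4.
$$
By Pinsker's inequality and the triangle inequality, $\mathbb E\,\mathrm{TV}(P^+,P^-)\le C\nu^2$. For small $\nu$, some realization has $\mathrm{TV}(P^+,P^-)\le1/3$. Together with (A6), this completes the proof. ∎
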